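\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\newtheorem{abccor}[abcthm]{Corollary}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\newtheorem*{againA}{Theorem A}
\newtheorem*{againB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\link{\mathcal E}
\def\rlink{\mathcal R}
\def\glink{\mathcal G}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\emb{Emb}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Or{O}
\DeclareMathOperator\Real{Real}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\lk{lk}

\title{Universality of round embedding spaces of links}
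\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every non-empty finite complex $K$ there is a hyperbolic link in $\R^3$ whose space of round embeddings is homotopy equivalent to the product of $K$ with its space of smooth embeddings. The same holds for round circles and for great circles in $S^3$. In particular, there are great circle links in $S^3$, and configurations of skew lines in $\R P^3$, which are isotopic but not rigidly isotopic. This proves a conjecture of Walsh and answers a question of Crapo and Penne.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\R^3$ be a link with $n$ components, and let $\link(L)$ be the component of
\[
\emb(\sqcup_n S^1,\R^3)/\Diff(\sqcup_n S^1)
\]
containing $L$. The \emph{round embedding space} $\rlink(L)\subset\link(L)$ consists of the links isotopic to $L$ whose components are Euclidean circles. The inclusion $\iota\colon\rlink(L)\hookrightarrow\link(L)$ is a homotopy equivalence for unlinks, by Brendle--Hatcher \cite{BH}, and for the Hopf link, by Boyd--Bregman \cite{BB}. One might hope that $\rlink(L)$ is a finite-dimensional model for $\link(L)$ whenever it is non-empty. We show that the two spaces can differ by an arbitrary finite complex.

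\begin{abcthm}\label{A}
For every non-empty finite simplicial complex $K$ there are a hyperbolic link $L$ and a map $\kappa\colon\rlink(L)\to K$ such that
\[
(\iota,\kappa)\colon\rlink(L)\longrightarrow\link(L)\times K
\]
is a homotopy equivalence.
\end{abcthm}

Thus every non-empty finite complex is the homotopy fibre of $\iota$ for some link. We deduce this from a statement in $S^3$, where all of the homotopy types are explicit. Let $\link(L,S^3)$ be the space of unparametrised links in $S^3$ isotopic to $L$. Let $\rlink(L,S^3)$ and $\glink(L)$ be the subspaces where all components are round circles and great circles, respectively.

\begin{abcthm}\label{B}
For every non-empty finite simplicial complex $K$ there is a hyperbolic great circle link $L$ such that
\[
\glink(L)\simeq\rlink(L,S^3)\simeq\SO(3)^2\times K,\qquad \link(L,S^3)\simeq\SO(3)^2,
\]
and the inclusion into $\link(L,S^3)$ corresponds to the projection. Moreover, all links in $\glink(L)$ have isotopic images in $\R P^3$.
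\end{abcthm}

A great circle link is the same thing as a set of disjoint lines in $\R P^3$. An isotopy through such links is called \emph{rigid}. Taking $K$ to be a finite set, or a connected $2$-complex, gives the following.

\begin{abccor}\label{C}
For every $k\geq1$ some isotopy class of links in $S^3$, and some isotopy class in $\R P^3$, contains exactly $k$ rigid isotopy classes. Every finitely presented group is the kernel of $\pi_1(\rlink(L))\to\pi_1(\link(L))$ for some link $L\subset\R^3$.
\end{abccor}

The rigid classification of skew lines was begun by Viro \cite{Viro} and has been carried out for up to seven lines \cite{Maz,BM}; see \cite{VV} for a survey. Crapo and Penne asked whether two configurations with equivalent diagrams can fail to be rigidly isotopic \cite[Section 17, Problem 2]{CP}. Bacher and Garber identify this as a major difficulty for the classification, since all the known invariants factor through the diagram \cite[Section 2]{BG}. Walsh conjectured that there are isotopic great circle links which are not rigidly isotopic, and showed that they must have at least six components \cite[Section 2.1]{WalshThesis}. Corollary~\ref{C} proves her conjecture, and Remark~\ref{rem:CP} settles the question about diagrams. The groups $\pi_1(\rlink(L))$ are the ring groups of \cite{BH,DK}.

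The closest earlier result is Mn\"ev's universality theorem for configurations in the projective plane \cite{Mnev}. Like Mn\"ev, we encode arithmetic by incidences. We do not use his theorem, since an isotopy class of links imposes neither incidences nor planarity. Instead we show that a suitable lattice of lines is determined by its linking numbers, up to the action of $\Or(3,3)$ and a contractible choice (Theorem~\ref{thm:frame}). This is an approximate, finite form of Chow's theorem on incidence-preserving maps \cite{Chow}. For point configurations, the idea of pinning down geometry by sign conditions appears in \cite{GPS}. The lattice holds some auxiliary lines in place, and these confine a few further lines to a copy of $K$ which becomes null-homotopic once the lines may bend. The proof uses compactness and gives no explicit bound on the number of components.

\subsection*{Organisation}
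Section~\ref{sec:prelim} fixes notation. We construct the rigid lattice in Section~\ref{sec:frame} and encode $K$ in Section~\ref{sec:encode}. Section~\ref{sec:sym} treats hyperbolicity and symmetries. Theorem~\ref{B} is proved in Section~\ref{sec:type} and Theorem~\ref{A} in Section~\ref{sec:R3}.

\section{Fixing notation and first lemmas}\label{sec:prelim}

\subsection{Lines and linking numbers}
A \emph{line} is an oriented $2$-plane in $\R^4$, or equivalently an oriented great circle. The wedge product gives $V=\Lambda^2\R^4$ a symmetric form $(\ ,\ )$ of signature $(3,3)$, and lines correspond to rays of isotropic vectors. Two lines are \emph{incident}, meaning that the circles meet, exactly when they pair to zero. Otherwise the sign of the pairing is their linking number. Hence $G=\Or(V)$ acts on lines and preserves linking numbers. It has four components, and its identity component is $G_0=\SL_4(\R)/\{\pm1\}$. The element $-1\in G$ reverses every line and does not lie in $G_0$.

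A \emph{configuration} is a finite labelled family of disjoint lines. For a configuration $F$, let $\Real(F)$ be the space of configurations with the same labels and linking numbers. Lines are in \emph{general position} if any six are linearly independent in $V$. Seven such lines form a projective frame of $\mathbb P(V)$, so an element of $G$ is determined up to sign by their images, and depends smoothly on these data. We will also use that a generic transversal to two disjoint lines misses any given third line.

Write $\R^4=\C\times\C$ and $\ell_\infty=0\times\C$. Let $M$ be the space of real linear maps $\C\to\C$, that is, of real $2\times2$ matrices. We identify $M$ with $\R^4$ by
\[
x(z)=(x_1+ix_2)z+\sqrt3\,(x_3+ix_4)\bar z,
\]
so that
\[
Q(x):=\det x=x_1^2+x_2^2-3x_3^2-3x_4^2 .
\]
Let $x\cdot y$ be the symmetric form with $x\cdot x=Q(x)$, and let $|x|$ be the Euclidean norm. A vector is \emph{null} if $Q$ vanishes on it.

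We regard $x\in M$ as a line by taking its graph, which is represented by the vector $\hat x=(1,x(1))\wedge(i,x(i))$. Up to orientation, this gives all lines disjoint from $\ell_\infty$. The coordinates of $\hat x$ in a suitable basis are $1,x_1,\dots,x_4,Q(x)$, and
\[
(\hat x,\hat y)=Q(x-y).
\]
The points of $M$ incident to $x$ form its \emph{light cone}. Translations and dilations of $M$ come from $G_0$. The four maps $x\mapsto(x_1,\pm x_2,x_3,\pm x_4)$ extend to elements of $G$ fixing $\ell_\infty$, one in each component.

The following lemma is the reason for the factor $\sqrt3$.

\begin{lem}\label{lem:aniso}
If $x\in\Z^4$ is non-zero, then $|Q(x)|\geq1$.
\end{lem}
\begin{proof}
Suppose $Q(x)=0$. Reducing modulo $3$ shows that $3$ divides $x_1$ and $x_2$. Then $3$ divides $x_3^2+x_4^2$, and hence $x_3$ and $x_4$. By descent, $x=0$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $O\subset M$ be an open set meeting the light cone of $x$, and let $\xi\in V$ be non-zero. If $(\xi,\hat y)=0$ for all $y\in O$ incident to $x$, then $\xi$ is a multiple of $\hat x$. If $(\xi,\hat y)\,Q(x-y)\geq0$ for all $y\in O$, then $\xi$ is a positive multiple of $\hat x$.
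\end{lem}
\begin{proof}
In both cases the polynomial $y\mapsto(\xi,\hat y)$, of degree at most two, vanishes on an open piece of the smooth part of the irreducible quadric $Q(x-y)=0$. It is therefore a multiple of $(\hat x,\hat y)$, and the vectors $\hat y$ span $V$.
\end{proof}

\subsection{From round circles to great circles}
The next argument is due to Thurston; see \cite[Section 2.1]{WalshThesis}.

\begin{lem}\label{lem:thurston}
If $L$ is a great circle link, then $\rlink(L,S^3)$ deformation retracts onto $\glink(L)$.
\end{lem}
\begin{proof}
A round circle is the intersection of $S^3$ with an affine $2$-plane. Two such circles are disjoint and have linking number $\pm1$ exactly when their planes meet in a single point, which lies in the open unit ball. Move each plane $p+P$, where $P$ is linear, to $tp+P$, with $t$ going from $1$ to $0$. The intersection points are multiplied by $t$, so the circles stay disjoint.
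\end{proof}

\subsection{Systems of inequalities}
For $g=(g_1,\dots,g_r)$ we write $g>0$ if every $g_k>0$. Call $g$ \emph{regular} if at each point of $\{g\geq0\}$ there is a direction in which all the $g_k$ vanishing at that point have positive derivative.

\begin{lem}\label{lem:ineq}\leavevmode
\begin{enumerate}
\item Suppose that the $g_k$ are polynomials and $\{g\geq-1\}$ is compact. For all small $c>0$, the system $g+c$ is regular and $\{g+c>0\}\simeq\{g\geq0\}$.
\item Suppose that $g$ is smooth and regular on a closed ball $D$, and that $\{g\geq0\}$ misses $\partial D$. There is a set $Z\subset D$ with the following property. Every system sufficiently $C^1$-close to $g$ is regular, and for any continuous family $(g^b)_{b\in\Omega}$ of such systems, $\Omega\times Z$ includes into $\{(b,z)\mid g^b(z)>0\}$ by a homotopy equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\mu=\min_k g_k$. Consider the points at which $\mu$ is attained by a given set of indices, and at which the corresponding gradients contain $0$ in their convex hull. This set is semialgebraic and $\mu$ is constant along smooth paths in it, so $\mu$ takes finitely many values there. Hence $g+c$ is regular for all but finitely many $c$.

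By Hardt's triviality theorem, the inclusions between the sets $\{\mu>-c\}$ are equivalences for small $c$. These sets form a neighbourhood basis of the compact semialgebraic set $\{\mu\geq0\}$. By the triangulation theorem, that set also has a basis of neighbourhoods which deformation retract onto it. Interleaving the two bases proves the claim. Both theorems can be found in \cite[Chapter 9]{BCR}.

(2) By a partition of unity and compactness, there are a vector field $W$ supported in the interior of $D$ and an $\varepsilon>0$ such that $Wg_k>1$ wherever $g\geq-\varepsilon$ and $g_k\leq2\varepsilon$. Let $Z=\{g>\varepsilon\}$. Suppose that $|g'_k-g_k|<\varepsilon$ and $|Wg'_k-Wg_k|<1$ for all $k$. Then $g'$ is regular, and the forward flow of $W$ preserves both $\{g'>0\}$ and its subset $Z$. At time $2\varepsilon$ it carries the first set into the second. The flow does not depend on $g'$, so this works in families.
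\end{proof}

\section{Rigidifying a configuration of lines}\label{sec:frame}

\subsection{The lattice}\label{sec:lattice}
Let $U\subset M$ be a finite union of open balls, such that any two points of $U$ are joined by a chain of points of $U$ in which consecutive points are incident. A single ball has this property, because null vectors span $M$. Let $S\subset\Q^4\setminus\overline U$ be a finite set of points whose light cones meet $U$. The light cone of a point of $\overline U$ also meets $U$, so we have the following propagation principle.

\begin{itemize}
\item[(P)] Suppose $A\subset\overline U\cup S$ contains a non-empty open subset of $U$, and contains every point of $\overline U\cup S$ whose light cone meets the interior of $A\cap U$. Then $A=\overline U\cup S$.
\end{itemize}

Indeed, if $x\in U$ is incident to an interior point of $A\cap U$, then so are all points near $x$. The interior therefore spreads along chains.

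Fix a ball $B\subset U$ and a set $E\subset B\cap\Q^4$ of thirteen points in general position. Let $N$ range over the multiples of a common denominator of $S\cup E$, and put
\[
F_N=(U\cap N^{-1}\Z^4)\cup S .
\]
By Lemma~\ref{lem:aniso}, distinct $x,y\in F_N$ satisfy $|Q(x-y)|\geq N^{-2}$. In particular $F_N$ is a configuration.

The Lie algebra $\mathfrak g$ of $G$ acts on $M$ by vector fields, and evaluation $\mathfrak g\to M^E$ is injective. Fix a linear complement $\Sigma$ to its image, and call $v\colon F_N\to M$ \emph{normalised} if $v|_E\in\Sigma$. Write $\|v\|=\max|v(x)|$ and $F_N+v=(x+v(x))_{x\in F_N}$. By the inverse function theorem, if $v|_E$ is small then a unique element of $G$ near $1$ takes $F_N+v$ to some $F_N+v'$ with $v'$ normalised. Define
\[
\Omega_N=\{v\text{ normalised}\mid \|v\|<1/(4N),\ F_N+v\in\Real(F_N)\}.
\]

\begin{thm}\label{thm:frame}
The set $\Omega_N$ is star-shaped about $0$, and $\sup_{v\in\Omega_N}\|v\|=o(1/N)$. For large $N$, the map
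\[
G\times\Omega_N\longrightarrow\Real(F_N),\qquad(g,v)\longmapsto g(F_N+v),
\]
is a homeomorphism.
\end{thm}

The proof rests on a coarse estimate and a fine one. In both, $N$ runs through any infinite set of allowed values.

\subsection{The coarse estimate}

\begin{prop}\label{prop:coarse}
For any $f_N\in\Real(F_N)$ there are $g_N\in G$ such that $g_Nf_N=F_N+v_N$ for large $N$, with $\|v_N\|\to0$.
\end{prop}
\begin{proof}
Represent each line $f_N(x)$ by an isotropic vector. For $O\subset M$, let $C_N(O)$ be the set of non-trivial non-negative combinations of the $f_N(x)$ with $x\in O\cap F_N$. A \emph{shadow} of $x\in\overline U\cup S$ is a sequence $\xi=(\xi_N)$ such that, for each neighbourhood $O$ of $x$, we have $\xi_N\in C_N(O)$ for large $N$. All statements about shadows are meant for large $N$.

If $x_N\in F_N$ and $x_N\to x$, then $f_N(x_N)$ is an isotropic shadow of $x$. If $Q(x-y)\neq0$, then any shadows of $x$ and $y$ pair with the sign of $Q(x-y)$. In particular shadows are non-zero. To find a shadow of $x$ lying in prescribed sets $A_N$, it suffices by a diagonal argument to show, for each neighbourhood $O$, that $A_N$ meets $C_N(O)$ for large $N$.

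We will use shadows to recover exact incidences, and then construct a M\"obius net.

\textbf{Step 1: Imposing incidences.}
Let $k\leq2$, and let $a_1,\dots,a_k\in U$ be incident to $x\in U$, with the $a_i-x$ linearly independent. Let $\alpha_i$ be a shadow of $a_i$. We claim that $x$ has a shadow orthogonal to all the $\alpha_i$. If the $a_i-x$ span a totally null subspace, then this shadow can be taken isotropic.

Choose a vector $z_\sigma$ in each of the $2^k$ open orthants of the functionals $z\mapsto z\cdot(a_i-x)$. We have
\[
Q(x+\varepsilon z_\sigma-a_i)=-2\varepsilon\, z_\sigma\cdot(a_i-x)+O(\varepsilon^2).
\]
So for small $\varepsilon>0$, isotropic shadows of the points $x+\varepsilon z_\sigma$ pair with the $\alpha_i$ in all $2^k$ sign patterns. Some convex combination $\xi$ of them is then orthogonal to every $\alpha_i$. As $\varepsilon$ is arbitrarily small, this proves the first claim.

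In the totally null case there are coordinates in which the functionals are $z_1,\dots,z_k$ and $Q=z_1z_3+z_2z_4$. Thus $Q$ takes both signs on each orthant. Choose the $z_\sigma$ with $Q(z_\sigma)>0$ and with very different lengths, so that $Q(z_\sigma-z_{\sigma'})>0$ for $\sigma\neq\sigma'$. Then $(\xi,\xi)\geq0$. The opposite choice gives $\xi'$ with $(\xi',\xi')\leq0$, and the segment from $\xi$ to $\xi'$ contains an isotropic vector.

\textbf{Step 2: Isotropic subspaces.}
Let $P\subset V$ be a maximal isotropic subspace containing a line of $U$. The points $x\in M$ with $\hat x\in P$ form a totally null affine plane, and we write $P\cap U$ for its part in $U$. We claim that there are maximal isotropic subspaces $P_N$ such that every point of $P\cap U$ has a shadow in $P_N$.

Take distinct $a_1,a_2\in P\cap U$. The affine line $a_1a_2$ lies in exactly one other totally null plane. Choose $b\in U$ in that plane and off the line. Step 1 successively gives mutually orthogonal isotropic shadows $\alpha_1,\alpha_2,\beta$ of $a_1,a_2,b$. The first two are independent, because shadows of points near $b$ pair with them in all four sign patterns. The isotropic vectors orthogonal to $\alpha_1$ and $\alpha_2$ therefore form a union of two maximal isotropic subspaces.

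If $x\in P\cap U$ is off the line $a_1a_2$, then Step 1 gives it a shadow $\xi$ in this union. Since $Q(x-b)\neq0$, we have $(\xi,\beta)\neq0$. Hence $\beta$ lies in just one of the two subspaces, and $\xi$ lies in the other, which we call $P_N$. The points on the line $a_1a_2$ are covered by the diagonal argument.

\textbf{Step 3: A M\"obius net.}
Write $V=P\oplus P^*$ with both summands isotropic. View $\mathbb P(P)$ as a projective plane and $\mathbb P(P^*)$ as its dual, and call their elements $P$-points and $P$-lines. Fix a square in an affine chart of this plane. Let $Z$ be the compact set consisting of the $P$-points of the square, the horizontal and vertical points at infinity, and the $P$-lines which meet the square and are parallel to a side or a diagonal.

Choose a $P$-point $p$ on no $P$-line of $Z$, and a $P$-line $l$ through $p$ containing no $P$-point of $Z$. Then $p+l$ is isotropic and pairs non-trivially with all of $Z$. An element of $G$ moves $p+l$ to $\ell_\infty$, and a dilation and a translation then move $Z$ into $U$. So we may assume that $Z\subset U$.

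Let $P_N$ and $P_N^*$ be given by Step 2. Suppose a $P$-point of $Z$ lies on two $P$-lines of $Z$. Then it has a shadow in $P_N$ orthogonal to any given shadows of these two: argue as in Step 1, using shadows in $P_N$ of nearby $P$-points in the four quadrants. The dual statement holds for a $P$-line through two $P$-points.

Choose shadows in $P_N$ of the four vertices of the square. Any two are orthogonal to a vector of $P_N^*$ which is not orthogonal to the other two. So they form a projective frame of $\mathbb P(P_N)$, and $P_N$ pairs non-degenerately with $P_N^*$. After applying elements of $G$ to the $f_N$, we may assume that $P_N=P$, that $P_N^*=P^*$, and that each vertex $z$ has a shadow of the form $c_N(z)\hat z$ with $c_N(z)\in\R$.

By the previous paragraph but one, the elements of $Z$ with a shadow of this form are closed under those joins and meets which lie in $Z$. They include the sides and the two points at infinity. Drawing diagonals and subdividing repeatedly, we see that they include all dyadic points of the square, and the horizontal and vertical $P$-lines through them. If $p$ does not lie on $l$, then $c_N(p)c_N(l)>0$. So after applying $-1\in G$ for some values of $N$, each $c_N(z)$ is eventually positive.

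\textbf{Step 4: The remaining scale.}
Let $O$ be the non-empty open set of $x\in U$ such that $\hat x=p+l$, where $p\in P$ represents an interior point of the square and $0\neq l\in P^*$. Here $l$ passes through $p$, since $\hat x$ is isotropic. Let $\xi_N=p_N+l_N$ be a shadow of such an $x$.

By Step 3, any limit $p_\infty$ of $p_N/|p_N|$ satisfies $(p_\infty,l')(p,l')\geq0$ for all horizontal and vertical $P$-lines $l'$ meeting the square. Hence $p_\infty$ is a positive multiple of $p$. Testing against the points of the square shows in the same way that $l_N$ converges in direction to $l$. So, up to a positive factor,
\[
\xi_N=(p+o(1))+\rho_N(\xi)\,(l+o(1)),\qquad \rho_N(\xi)=\frac{|l_N|\,|p|}{|p_N|\,|l|}.
\]
Suppose $y\in O$ is incident to $x$, with $\hat y=p'+l'$ and $(p,l')\neq0$. Then $(l,p')=-(p,l')$. If a shadow $\upsilon$ of $y$ is orthogonal to $\xi$, it follows that $\rho_N(\xi)/\rho_N(\upsilon)\to1$.

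Fix $y_0\in O$ with $\hat y_0=p_0+l_0$. Since $l_0$ is not a multiple of $\hat y_0$, Lemma~\ref{lem:cone} lets us choose $x_0,x_1\in O$ incident to $y_0$, with $(\hat x_i,l_0)\neq0$ and with $x_0-y_0$ and $x_1-y_0$ independent. Fix a shadow $\xi^1$ of $x_1$. Using the isometries $p+l\mapsto tp+t^{-1}l$, arrange that $\rho_N(\xi^1)=1$.

For every $x$ near $x_0$, the implicit function theorem gives a point $y$ near $y_0$ which is incident to both $x$ and $x_1$. Given any shadow $\xi$ of $x$, Step 1 gives a shadow of $y$ orthogonal to both $\xi$ and $\xi^1$. Hence $\rho_N(\xi)\to1$, and $\xi_N$ converges in direction to $\hat x$.

\textbf{Step 5: Propagation.}
Let $A$ be the set of $x\in\overline U\cup S$ all of whose shadows converge in direction to $\hat x$. By Step 4 and Lemma~\ref{lem:cone}, $A$ satisfies the hypotheses of (P). Thus $f_N(x_N)$ tends to the line $x$ whenever $x_N\to x$. Since $\overline U\cup S$ is compact, the proposition follows.
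\end{proof}

\subsection{The fine estimate}
We need lattice vectors which are almost null. Let $a\in\Z^4$ be non-zero. A non-zero null vector is \emph{adapted to $a$} if it is orthogonal to $a$ and to some non-zero $e\in\Z^4\cap a^\perp$. Rational hyperplanes cut a non-degenerate null cone transversely, arbitrarily near any given direction. So the vectors adapted to $a$ are dense in the null cone of the indefinite space $a^\perp$, and in particular span $a^\perp$. As $a$ varies, they are dense in the null cone of $M$.

\begin{lem}\label{lem:nearnull}
Let $k$ be adapted to $a$, and let $m_N=o(N)$ be integers with $|m_N|\geq N^{2/3}$. There are $k_N\in\Z^4$ with $k_N/N\to k$ such that
\[
Q(k_N)>0>Q(k_N-m_Na)
\]
for large $N$, and both values are $o(N)$.
\end{lem}
\begin{proof}
Write $m=m_N$. By Lemma~\ref{lem:aniso}, $Q(a)$ and $Q(e)$ are non-zero. The plane $\{a,e\}^\perp$ is therefore non-degenerate, and it contains a null vector $k'$ with $2k\cdot k'=1$. Fix a large constant $A$, and let $\theta=\pm A$ have the sign of $mQ(a)$. Put
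\[
k^0=Nk+bk'+(m/2+\theta)a ,
\]
where $b\in\R$ is chosen so that $Q(k^0)=-ANQ(e)$. Then $b=o(N)$.

Let $k^1$ be a nearest lattice point to $k^0$. For large $N$ we have $|Q(k^1)-Q(k^0)|\leq CN$, with $C$ independent of $A$. So if $A$ is large, $Q(k^1)$ is $O(N)$ and has the opposite sign to $Q(e)$. Also $k^1\cdot e=O(1)$. Hence
\[
Q(k^1+je)=Q(k^1)+2j\,k^1\cdot e+j^2Q(e)
\]
changes sign at an integer $j=O(\sqrt N)$, and does so in a step of size $O(\sqrt N)$. It never vanishes, so some $k_N=k^1+je$ has $0<Q(k_N)=O(\sqrt N)$. Finally,
\[
Q(k_N)-Q(k_N-ma)=2m\,k^1\cdot a-m^2Q(a)=2m\,(\theta Q(a)+O(1)).
\]
For large $A$ this lies between $|m|$ and a constant multiple of $|m|$.
\end{proof}

\begin{prop}\label{prop:fine}
If $v_N$ is normalised, $F_N+v_N\in\Real(F_N)$ and $\|v_N\|\to0$, then $\|v_N\|=o(1/N)$.
\end{prop}
\begin{proof}
Otherwise we may assume that $d_N=\|v_N\|\geq c/N$ for some $c>0$. Put $u_N=v_N/d_N$. Let $x,y\in F_N$ be distinct, and let $\sigma$ be the sign of $Q(y-x)$. Expanding $\sigma Q(y+v_N(y)-x-v_N(x))>0$ gives
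\begin{equation}\label{eq:basic}
\sigma\,(y-x)\cdot(u_N(y)-u_N(x))>-\frac{|Q(y-x)|}{2d_N}-6d_N .
\end{equation}
The right side tends to $0$ if $Q(y-x)=o(1/N)$.

\textbf{Step 1: Equicontinuity.}
Let $x=(x_N)$ be a sequence of points of $F_N$ converging in $B$, and let $m_N=o(N)$ be integers. For non-zero $a\in\Z^4$, write $x^a_N=x_N+m_Na/N$. We first show that
\begin{equation}\label{eq:parallel}
u_N(x^a_N)-u_N(x_N)=\lambda_a(x)\,a+o(1)
\end{equation}
for some real sequence $\lambda_a(x)$. Writing $m_N$ as a difference of two larger terms, we may assume for this purpose that $|m_N|\geq N^{2/3}$. Let $k$ be a short vector adapted to $a$, and put $y_N=x_N+k_N/N$, with $k_N$ as in Lemma~\ref{lem:nearnull}. Adding the inequalities \eqref{eq:basic} for the pairs $(x_N,y_N)$ and $(x^a_N,y_N)$ gives
\[
k\cdot(u_N(x^a_N)-u_N(x_N))\geq-o(1).
\]
The same holds for $-k$, and such vectors span $a^\perp$. This proves \eqref{eq:parallel}.

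Choose $b\in\Z^4$ independent of $a$. We can pass from $x$ to $x^{a+b}$ through $x^a$ or through $x^b$. Comparing coefficients of $a$ and $b$ gives, up to $o(1)$,
\[
\lambda_b(x^a)=\lambda_{a+b}(x)=\lambda_a(x)=\lambda_b(x).
\]
The last equality also holds at $x^a$, so $\lambda_a(x^a)=\lambda_a(x)+o(1)$. Taking $r$ steps in the direction $a$ gives $r|\lambda_a(x)|\,|a|\leq2+o(1)$ for every fixed $r$. Hence $\lambda_a(x)\to0$.

Apply this to the four coordinate vectors. It shows that $u_N(x_N)-u_N(x_N')\to0$ whenever $x_N$ and $x_N'$ have the same limit in $B$. By the Arzel\`a--Ascoli argument, after passing to a subsequence there is a continuous $u\colon B\to M$ such that $u_N(x_N)\to u(x)$ whenever $x_N\to x\in B$.

\textbf{Step 2: The limit vanishes.}
Suppose that $x_N\to x\in\overline U\cup S$, that $k$ is adapted to some vector, and that $x+k\in U$. Suppose also that $u_N(y_N)\to w$ for all sequences $y_N\to x+k$. Applying \eqref{eq:basic} to $x_N$ and its translates by $k_N/N$ and $(k_N-m_Na)/N$ gives
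\begin{equation}\label{eq:transfer}
k\cdot u_N(x_N)\longrightarrow k\cdot w .
\end{equation}
By density, $k\cdot(u(x+k)-u(x))=0$ whenever $k$ is null and $x,x+k\in B$. The same is true of a mollification $\tilde u$ of $u$ on a smaller ball. Differentiating, the quadratic form $k\mapsto k\cdot D\tilde u(k)$ vanishes on the null cone, so it is a multiple of $Q$ at each point.

Thus $\tilde u$ is a conformal Killing field. By Liouville's theorem, the conformal Killing fields on a connected open subset of $(M,Q)$ are exactly the elements of $\mathfrak g$ \cite[Chapters 1--2]{Schottenloher}. This space is finite-dimensional, so $u\in\mathfrak g$. Since $u|_E\in\Sigma$, we get $u=0$.

Let $A$ be the set of $x\in\overline U\cup S$ such that $u_N(x_N)\to0$ whenever $x_N\to x$. It contains $B$. Any non-empty open piece of the null cone spans $M$, so \eqref{eq:transfer} shows that (P) applies. By compactness $\|u_N\|\to0$, whereas $\|u_N\|=1$.
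\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Let $v\in\Omega_N$, and for distinct $x,y\in F_N$ put $k=y-x$ and $\Delta=v(y)-v(x)$. Then
\[
Q(k+t\Delta)=(1-t)\big(Q(k)-tQ(\Delta)\big)+t\,Q(k+\Delta).
\]
We have $|Q(\Delta)|\leq3|\Delta|^2<N^{-2}\leq|Q(k)|$, so this has the sign of $Q(k)$ for all $t\in[0,1]$. Hence $\Omega_N$ is star-shaped. The bound on $\|v\|$ follows from Proposition~\ref{prop:fine}.

Given any sequence $f_N\in\Real(F_N)$, apply Proposition~\ref{prop:coarse}, normalise, and apply Proposition~\ref{prop:fine}. This shows that $f_N$ is eventually in the image of our map, which is therefore surjective for large $N$. If $g(F_N+v)=F_N+v'$ with $v,v'\in\Omega_N$, then $g$ almost fixes $E$. So $g$ is close to $1$, and it equals $1$ by uniqueness of the normalisation. Finally, the map is a local homeomorphism by the choice of $\Sigma$.
\end{proof}

\section{Encoding a finite complex}\label{sec:encode}

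Theorem~\ref{thm:frame} allows us to treat the lines of $S$ as fixed, up to a small error. We now use them to confine some further lines.

Suppose that $S\cup y^0$ is a configuration, where $y^0=(y^0_j)_{j\in J}$. For $v\colon S\to M$, let $Y(v)$ be the space of tuples of lines $(y_j)_{j\in J}$ such that
\[
\lk(y_i,y_j)=\lk(y_i^0,y_j^0),\qquad \lk(y_j,s+v(s))=\lk(y_j^0,s)
\]
for all distinct $i,j\in J$ and all $s\in S$. Write $Y=Y(0)$.

\begin{prop}\label{prop:encode}
Let $K$ be a non-empty finite simplicial complex. There are $U$ and $S$ as in Section~\ref{sec:lattice}, and a configuration $S\cup y^0$, with the following properties.
\begin{enumerate}
\item There are disjoint closed balls $D_j\subset M\setminus S$, containing no point incident to a point of $\overline U$, such that $Y(v)\subset\prod_jD_j$ for all small $v$.
\item $Y\simeq K$. If $\Omega$ is contractible and $(v_b)_{b\in\Omega}$ is a continuous family of sufficiently small maps with $v_{b_0}=0$, then the inclusion of $Y$ into $\{(b,y)\mid y\in Y(v_b)\}$ is a homotopy equivalence.
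\item $Y$ lies in a contractible space $\mathcal C$ of smooth, antipodally invariant, labelled, oriented links which miss all the lines of $\overline U\cup S$.
\item $S$ contains seven lines in general position. Ignoring orientations, the only elements of $G$ which take $S$ into $S\cup y^0$ are $\pm1$.
\end{enumerate}
\end{prop}

\begin{proof}
We describe $K$ by inequalities, and then realise each inequality as the linking number of two nearly incident lines.

\textbf{Step 1: The inequalities.}
Subdividing, and replacing a point by an edge if necessary, we may assume that $K$ is a flag complex with vertices $1,\dots,m$, where $m\geq2$. Take \emph{variables} $t_1,\dots,t_m,T_2,\dots,T_m$, and write $T_1=t_1$. Take a \emph{sum gate} for each $k=2,\dots,m$, joined to $T_{k-1}$, $t_k$ and $T_k$. Take a \emph{product gate} for each pair $i<k$ which is not an edge of $K$, joined to $t_i$ and $t_k$. This defines a bipartite graph $\Gamma$ on the set $J$ of variables and gates.

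Each $j\in J$ carries four real unknowns $\alpha_j,\beta_j,\zeta_j,\zeta_j'$. When $j$ is a variable, we also use its name for $\alpha_j$. Impose the following conditions.
\begin{enumerate}[(a)]
\item $(\alpha_j,\beta_j)$ lies in $[0,1]^2$ if $j$ is a gate, in $\{1\}\times\{0\}$ if $j=T_m$, and in $[0,1]\times\{0\}$ otherwise. This is an upper and a lower bound for each of $\alpha_j$ and $\beta_j$.
\item $\pm\zeta_j\leq\sigma_j\alpha_j\beta_j$ and $\pm\zeta'_j\leq\sigma_j\alpha_j\beta_j$, where $\sigma_j=-1$ for product gates and $\sigma_j=1$ otherwise.
\item At a product gate, $\alpha\geq t_i$ and $\beta\geq t_k$. At a sum gate, $\alpha\leq T_{k-1}$, $\beta\leq t_k$ and $\alpha+\beta\geq T_k$. This is one inequality for each edge of $\Gamma$.
\end{enumerate}

The solution set is homotopy equivalent to $K$. To see this, first contract the $\zeta_j$ and $\zeta_j'$ to $0$. At a product gate we have $\alpha\beta=0$, and we can move $(\alpha,\beta)$ linearly to $(t_i,t_k)$. For fixed $t$, the remaining conditions are convex. They can be satisfied exactly when $\sum t_i\geq1$, and a continuous choice is $T_k=\min(1,t_1+\dots+t_k)$ with $(\alpha,\beta)=(T_{k-1},t_k)$. We are left with
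\[
\Big\{t\in[0,1]^m\ \Big|\ \sum t_i\geq1,\ t_it_k=0\text{ for all non-edges }\{i,k\}\Big\},
\]
which retracts radially onto $K$.

The solution set does not change if we add to an inequality in (c) any multiple of the unknown $\beta$ of the variable concerned.

\textbf{Step 2: Lines with incidence graph $\Gamma$.}
We choose distinct $x_j\in M$ which are incident exactly along the edges of $\Gamma$. The variables and sum gates form a tree, so their lines can be chosen one at a time, each a generic line meeting its predecessor. For each product gate, take a generic transversal to its two variable lines. A rotation makes all the lines disjoint from $\ell_\infty$.

A non-zero null vector $n$ is a matrix of rank one. Its functional has the form $n\cdot z=rzp$, for a row vector $r$ with $rn=0$ and a column vector $p$ with $np=0$, and every functional $rzp$ arises in this way. Two such null vectors are orthogonal exactly when their rows $r$ or their columns $p$ are proportional.

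Fix $j$, and let $(r_i,p_i)$ belong to $x_i-x_j$ as $i$ runs over the neighbours of $j$. No two neighbours are incident, so the $r_i$ are pairwise non-proportional, and so are the $p_i$. Choose a basis $q,q'$ of columns, neither proportional to any $p_i$. If $j$ is a gate, let $r,r'$ be the rows of its first two neighbours. If $j$ is a variable, let $r,r'$ be a generic basis of rows. As coordinates $\alpha,\beta,\zeta,\zeta'$ on $M$, take non-zero multiples of
\[
rzq',\qquad r'zq,\qquad rzq,\qquad r'zq'.
\]
On the plane $\Pi_j=\{\zeta=\zeta'=0\}$, the form $Q$ is a non-zero multiple of $\alpha\beta$.

An edge from a gate $j$ to a variable $i$ gives the linear form $(x_i-x_j)\cdot(z_i-z_j)$ on $\Pi_i\times\Pi_j$. The coefficient of $\alpha_i$ is non-zero. On $\Pi_j$, the first edge involves only $\alpha_j$, the second only $\beta_j$, and the third, if there is one, involves both. We can therefore rescale coordinates so that each form is a non-zero multiple of the corresponding expression in (c), up to a term in $\beta_i$. Indeed, at the sum gates $k=2,\dots,m$ in turn we rescale $\alpha$, $\beta$, $t_k$ and $T_k$, and then at each product gate we rescale $\alpha$ and $\beta$.

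Write the resulting system (a)--(c) as $g\geq0$. By Lemma~\ref{lem:ineq}(1), there is $c>0$ such that $g+c$ is regular and $\{g+c>0\}\simeq K$. Now perturb $r$ and $r'$ at each gate, so that they are not proportional to any $r_i$. This slightly changes the linear forms of the edges, and we change (c) to match. Conditions (a) and (b) keep the solutions bounded, so by Lemma~\ref{lem:ineq}(2) both properties of $g+c$ persist.

\textbf{Step 3: Guards and clamps.}
For small $\eta>0$, write
\begin{equation}\label{eq:rescale}
y_j=x_j+\eta w_j+\eta z_j+\eta^2z_j',
\end{equation}
where $z_j$ has coordinates $(\alpha_j,\beta_j,0,0)$ and $z_j'$ has coordinates $(0,0,\zeta_j,\zeta_j')$. The vectors $w_j$ are constants, equal to $0$ for variables. For an edge from a gate $j$ to a variable $i$,
\[
Q(y_i-y_j)=2\eta\,(x_i-x_j)\cdot(z_i-z_j-w_j)+O(\eta^2).
\]
The two or three vectors $x_i-x_j$ at a gate are independent, because their Gram matrix vanishes exactly on the diagonal. So we can choose $w_j$ to make each leading term a non-zero multiple of the corresponding function in $g+c$.

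For each inequality in (a), choose a null vector $n$ whose functional is a non-zero multiple of $\alpha+\theta\zeta$ or of $\beta+\theta\zeta'$, as appropriate, with $\theta\in\R$. Define a \emph{guard} $s=x_j+\eta w_j+n+\eta b$. Then
\[
Q(y_j-s)=-2\eta\;n\cdot(z_j-b)+O(\eta^2).
\]
Again, choose $b$ to make the leading term a multiple of the corresponding function in $g+c$.

For (b), let $\lambda\neq0$ satisfy $Q=2\lambda\sigma_j\alpha\beta$ on $\Pi_j$. Let $n$ be the null vector with functional $\lambda\zeta$, and choose $b$ with $n\cdot b=\lambda c$. Define a pair of \emph{clamps} $s^\pm=x_j+\eta w_j\pm(n+\eta^2b)$. Then
\begin{equation}\label{eq:clamp}
\begin{aligned}
Q(y_j-s^\pm)&=2\lambda\eta^2(c+\sigma_j\alpha_j\beta_j\mp\zeta_j)+O(\eta^3),\\
Q(s^+-s^-)&=8\lambda c\,\eta^2+O(\eta^3).
\end{aligned}
\end{equation}
Do the same for $\zeta'$.

The numbers $\theta$, the lengths of the guard vectors $n$, and the scales of $\zeta$ and $\zeta'$ are still free. We choose them generically, with two consequences. First, at $\eta=0$ no guard or clamp of $j$ is incident to any $x_i$ with $i\neq j$. Indeed,
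\[
Q(x_j\pm n-x_i)=Q(x_j-x_i)\pm2n\cdot(x_j-x_i).
\]
The first term is non-zero unless $i$ is a neighbour of $j$, and in that case the second is non-zero by our choice of rows and columns. Second, the null vectors from $x_j$ to its neighbours, guards and clamps have distinct kernels, except that the two clamps of a pair share a kernel.

Call a pair of lines \emph{close} if it consists of $y_j$ and one of its neighbours, guards or clamps. For each close pair, prescribe the linking number which corresponds to $g+c>0$. For every other pair involving some $y_j$, prescribe the linking number at $\eta=0$.

\textbf{Step 4: Confinement.}
Suppose that $y_j\in M$ is within $\rho\leq1$ of $x_j$ and has the prescribed linking numbers. Put $e=y_j-x_j-\eta w_j$. The clamps and guards bound each coordinate of $e$ from both sides:
\[
|\zeta(e)|,\,|\zeta'(e)|\leq C(|e|^2+\eta^2),\qquad|\alpha(e)|,\,|\beta(e)|\leq C(|e|^2+\eta),
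\]
with $C$ independent of $\eta$ and $\rho$. Fix $\rho$ small enough to absorb the terms $|e|^2$. Then $|e|=O(\eta)$, and hence $\zeta(e)$ and $\zeta'(e)$ are $O(\eta^2)$. So the unknowns in \eqref{eq:rescale} are bounded independently of $\eta$.

Now let $\xi$ be any line outside the open $\rho$-ball about $x_j$ in $M$. By Lemma~\ref{lem:cone}, there is a non-empty open set of $s\in M$ with $(\xi,\hat s)\,Q(x_j-s)<0$. By compactness, finitely many such lines $s$ exclude all such $\xi$, and they still do so after a small perturbation. Choose them not incident to any $x_i$. Add eight more lines in general position, also not incident to any $x_i$. Let $S$ consist of all these lines together with the guards and clamps.

To define $U$, take a generic point $b_0\in M$. For each line $s$ of $S$, in its position at $\eta=0$, take a generic transversal $b_s$ to $b_0$ and $s$. Let $U$ be a union of small balls about $b_0$ and the $b_s$, and let $D_j$ be a small closed ball about $x_j$. Then no point of $D_j$ is incident to a point of $\overline U$. For small $\eta$, the requirements of Section~\ref{sec:lattice} hold, apart from rationality of $S$.

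All of our estimates are unaffected if the points of $S$ are moved by $O(\eta^3)$. So for small $\eta$ and any such perturbation, the tuples with the prescribed linking numbers lie in $\prod D_j$. In the unknowns of \eqref{eq:rescale}, they form the solution set of the conditions from close pairs inside a fixed large ball, since the other conditions hold throughout that ball. After dividing by constant multiples of $\eta$ or $\eta^2$, these conditions converge in $C^1$ to $g+c$ as $\eta\to0$. By Lemma~\ref{lem:ineq}(2), this gives (1) and (2) for any choice of solution $y^0$.

\textbf{Step 5: Bending the lines.}
Radial projection identifies $S^3\setminus\ell_\infty$ with $S^1\times\R^2$, and the line $x\in M$ becomes the graph of $\tau\mapsto x\tau$. Rotate the coordinates of $\R^2$ so that the null vector of each close pair has non-zero first row.

Consider graphs of maps $\tau\mapsto(u\tau,h(\tau))$, where $u$ is a row vector and $h$ is a smooth odd function on $S^1$. These curves are antipodally invariant, and they are lines when $h$ is linear. For an ordered pair of such curves with $u-u'=(a_1,a_2)\neq0$, define the \emph{crossing time} $\tau$ to be the unit vector in the direction $(-a_2,a_1)$. The curves are disjoint exactly when $h(\tau)\neq h'(\tau)$. For lines $x$ and $x'$, the sign of $h(\tau)-h'(\tau)$ is that of $Q(x-x')$.

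Choose $\delta>0$ such that $|x_j\tau-x\tau|>3\delta$ for all $\tau$, whenever $x$ is one of the $x_i$, a point of $\overline U$, or a line of $S$ at $\eta=0$, and is not incident to $x_j$. Take $\delta'>0$ small compared with $\delta$, and then $\eta$ small compared with $\delta'$. Let $\mathcal C$ be the space of tuples $(u_j,h_j)_{j\in J}$ such that
\begin{itemize}
\item $u_j$ is within $\delta'$ of the first row of $x_j$;
\item $h_j$ is everywhere less than $\delta/2$ from the second row of $x_j$;
\item for each close pair, $h(\tau)-h'(\tau)$ has the prescribed sign at the crossing time.
\end{itemize}
Each such tuple is a link which misses the lines of $\overline U\cup S$, and $Y\subset\mathcal C$.

The projection of $\mathcal C$ to the $u_j$ has convex fibres, and we claim that they are all non-empty. Each close pair constrains the heights at a single pair of antipodal times. These times are near the kernel of its null vector, so there the second rows of the two underlying lines differ by much less than $\delta$. On a given curve, the times are distinct by Step 3, except possibly those of a pair of clamps. Conditions at distinct times can be met independently.

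The crossing times of $(s^+,y_j)$ and $(y_j,s^-)$ are near each other, so the only remaining case is that they are equal, say to $\tau$. Then $\tau$ is also the crossing time of $(s^+,s^-)$. Write $h^\pm$ for the heights of the clamps. We need both $h^+(\tau)-h_j(\tau)$ and $h_j(\tau)-h^-(\tau)$ to have the sign of $\lambda$. This can be arranged, because $h^+(\tau)-h^-(\tau)$ has the sign of $\lambda$ by \eqref{eq:clamp}.

Heights which are valid for one choice of the $u_j$ remain valid nearby. A partition of unity therefore gives a section, onto which $\mathcal C$ retracts linearly. The base is a product of balls, so $\mathcal C$ is contractible. This proves (3).

\textbf{Step 6: Final adjustments.}
Fix $\eta$, move the points of $S$ by less than $\eta^3$ to distinct rational points, and choose a solution $y^0$. Ignore orientations for the rest of the proof. Only finitely many $\gamma\in G$ take at least seven of our eight general position lines into $S\cup y^0$. Choose a rational point $s_*$, very near one of these eight, such that none of these $\gamma$ other than $\pm1$ takes $s_*$ into $S\cup y^0\cup\{s_*\}$. This is an open dense condition.

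Adding $s_*$ to $S$ does not affect (1)--(3). An element which takes the enlarged $S$ into the enlarged $S\cup y^0$ sends at most one of the eight lines to $s_*$. It is therefore one of the $\gamma$ above, and so equals $\pm1$.
\end{proof}

\section{Controlling symmetries}\label{sec:sym}

For a link $L\subset S^3$, write $\Sym(L)=\pi_0\Diff^+(S^3,L)$. We use the following standard facts.
\begin{itemize}
\item An irreducible, atoroidal link exterior is hyperbolic or Seifert fibred \cite{Thurston}. In the second case it has at most three boundary components.
\item If $L$ is hyperbolic, then by Mostow--Prasad rigidity and \cite{Waldhausen}, $\Sym(L)$ is finite. It is realised by a group of diffeomorphisms of $(S^3,L)$ which act isometrically on the complement.
\item If $L$ is hyperbolic, then the components of $\Diff^+(S^3,L)$ are contractible \cite{Hatcher76,Ivanov,Hatcher83}; see also \cite{HK}.
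\end{itemize}

\begin{defn}
A configuration of at least four lines is \emph{indecomposable} if, for every partition into two sets of at least two lines each, the matrix of linking numbers between the two sets has rank at least two.
\end{defn}

\begin{lem}\label{lem:hyp}
An indecomposable configuration $L$ is a hyperbolic link. The subgroup of $\Sym(L)$ preserving each oriented component has order two, and is generated by the antipodal map. If a finite order element of $\Diff^+(S^3,L)$ preserves an oriented component, then its rotation number on that component depends only on its class in $\Sym(L)$.
\end{lem}
\begin{proof}
All linking numbers are non-zero, so the exterior is irreducible. Let $T$ be an incompressible torus in it. Each side of $T$ in $S^3$ has first homology $\Z$, so the linking numbers across $T$ form a matrix of rank at most one. Hence one side contains at most one component.

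Suppose that this side contains a component $C$, and take a component $C'$ on the other side. Then $T$ separates the two ends of $S^3\setminus(C\cup C')\cong T^2\times\R$. It is therefore isotopic to a level torus, and so is parallel to the boundary of a neighbourhood of $C$.

Suppose instead that this side contains no component, and let $C$ be any component. The torus compresses in $S^3\setminus C$, and can only do so on the side containing $L$. So $C$ is null-homologous in that side, and every loop on $T$ has linking number zero with $C$. But the hemispheres bounded by $C$ fibre $S^3\setminus L$ over the circle, with fibre a punctured disc, as observed in \cite{Walsh}. The kernel of $\lk(\,\cdot\,,C)$ is thus free, and cannot contain $\pi_1(T)$. We conclude that $L$ is hyperbolic.

Next let $\varphi^r=1$, where $\varphi$ preserves the oriented component $C$. Lift $\varphi$ to a map $\tilde\varphi$ of the universal cover of $S^3\setminus L$ which preserves a chosen lift of the cusp at $C$. Then $\tilde\varphi^r$ is a peripheral deck transformation. Its longitude coordinate, divided by $r$, is the rotation number modulo $1$. The link group has trivial centre, so $\tilde\varphi^r$ is determined by the automorphism which $\tilde\varphi$ induces. The peripheral subgroup is its own normaliser, so the automorphisms induced by such lifts depend only on the outer class of $\varphi$. This proves the last claim, and shows that the antipodal map is non-trivial in $\Sym(L)$.

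Finally, let $H$ be the subgroup preserving each oriented component, realised as a finite group of diffeomorphisms. Suppose that an element of prime order $p$ has a fixed point. Its fixed set is then a circle, by Smith theory, and the quotient is a simply connected manifold. The element acts freely on every component other than this circle. Lifting a chain from the quotient shows that the linking number of two such components is divisible by $p$, which is false.

So $H$ acts freely, and it is cyclic because it preserves a circle. Let $r$ be its order. The images of two components $C_i,C_j$ in $S^3/H$ have linking number $\lk(C_i,C_j)/r$. Since $H_1(S^3/H)=\Z/r$, the linking form gives integers $q$ and $a_i$ with $\lk(C_i,C_j)\equiv qa_ia_j\pmod r$. By indecomposability, some $2\times2$ minor with disjoint row and column indices equals $\pm2$. Hence $r$ divides $2$.
\end{proof}

Linking numbers cannot distinguish the four components of $G$, but smooth isotopy can. Let $\omega=e^{2\pi i/5}$, and let $I$ consist of $\ell_\infty$ and the graphs of
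\[
z\mapsto\omega^kz+\omega^{2k}\bar z,\qquad k\in\Z/5 .
\]
Its linking matrix is that of a known pair of non-isotopic mirror configurations of six lines; see \cite{Maz} and \cite[Section 3]{BG}. We need a labelled version of that distinction in $S^3$.

\begin{lem}\label{lem:six}
If $g\in G$ and $gI$ is isotopic to $I$ as a labelled oriented link, then $g\in G_0$.
\end{lem}
\begin{proof}
Each graph links $\ell_\infty$ positively, and two graphs link negatively exactly when their indices are adjacent in the pentagon $\Z/5$. Suppose a partition has rank one. Then the part not containing $\ell_\infty$ is a set of two, three or four vertices of the pentagon, and each remaining vertex is adjacent to all or none of them. There is no such set, so $I$ is indecomposable.

We may assume that $g$ is one of the four maps $(x_1,\epsilon x_2,x_3,\epsilon'x_4)$, with $\epsilon,\epsilon'=\pm1$. Then $gI$ consists of $\ell_\infty$ and the graphs of $\omega^{\epsilon k}z+\omega^{2\epsilon'k}\bar z$. Let $\lambda,\mu$ be the fifth roots of unity with $\mu\bar\lambda=\omega^\epsilon$ and $\mu\lambda=\omega^{2\epsilon'}$. The map $(z,w)\mapsto(\lambda z,\mu w)$ preserves $gI$ and its orientation, shifts the labels by $k\mapsto k+1$, and rotates $\ell_\infty$ by $\mu$.

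By Lemma~\ref{lem:hyp}, any finite order symmetry with the same effect on labels and orientations rotates $\ell_\infty$ by $\pm\mu$. So $\mu^2=\omega^{\epsilon+2\epsilon'}$ is an invariant of the labelled oriented link. It takes four different values for the four choices of signs.
\end{proof}

\section{Determining the homotopy type}\label{sec:type}

Fix $K$, take $U$, $S$ and $y^0$ from Proposition~\ref{prop:encode}, and put
\[
L=F_N\cup y^0,\qquad X=\{(v,y)\mid v\in\Omega_N,\ y\in Y(v|_S)\}.
\]
We regard $(v,y)$ as the configuration $(F_N+v)\cup y$. For large $N$, Proposition~\ref{prop:encode}(1) shows that the $y_j$ automatically have the correct linking numbers with the lines $x+v(x)$, $x\in U\cap F_N$. Theorem~\ref{thm:frame} and Proposition~\ref{prop:encode}(2) then give
\begin{equation}\label{eq:real}
\Real(L)\cong G\times X,\qquad X\simeq Y\simeq K .
\end{equation}
It remains to pass from linking numbers to isotopy classes, and to forget the labels.

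\begin{lem}\label{lem:indec}
For large $N$, the configuration $L$ is indecomposable.
\end{lem}
\begin{proof}
Suppose that $L=A\sqcup A'$ is a partition of rank one, with both parts of size at least two. We may assume that $A'$ contains seven of the thirteen points of $E$. We squeeze $A$ together, as in the torus sums of \cite[Section 2.2]{WalshThesis}.

Choose $a\in A$ and $a'\in A'$, so that $\R^4=a\oplus a'$. For $t>0$, let $\varphi_t$ be the identity on $a$ and multiplication by $t$ on $a'$. For $x\in A$, the line $\varphi_tx$ tends to $a$ as $t\to0$, with its orientation multiplied by $\lk(x,a')\lk(a,a')$. So for $x'\in A'$ and small $t$,
\[
\lk(\varphi_tx,x')=\lk(x,a')\lk(a,a')\lk(a,x')=\lk(x,x'),
\]
where the last equality is the rank one condition. Hence $\varphi_tA\cup A'\in\Real(L)$, and we can write it as $g_t(v_t,y_t)$ by \eqref{eq:real}.

The seven lines of $E$ in $A'$ do not move, so $g_t$ stays in a compact subset of $G$. The lines of a configuration in $X$ are bounded away from each other, uniformly on $X$, even when orientations are ignored. But all the lines of $\varphi_tA$ have the same unoriented limit, a contradiction.
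\end{proof}

\begin{lem}\label{lem:noaut}
For large $N$, the only signed permutations of the lines of $L$ which preserve linking numbers are the identity and the reversal of all orientations.
\end{lem}
\begin{proof}
Suppose that $\pi_N$ is another such permutation, for infinitely many $N$. By \eqref{eq:real}, there are $g_N\in G$ and $v_N\in\Omega_N$ with
\[
\pi_N(x)=g_N(x+v_N(x))\qquad\text{for all }x\in F_N .
\]
Let $\nu$ be normalised Lebesgue measure on $U$, regarded as a measure on $\mathbb P(V)$. It gives zero mass to proper subspaces. The normalised counting measures of $F_N+v_N$ and of $\pi_N(F_N)$ both converge to $\nu$.

If the $g_N$ were unbounded, a subsequence of $g_N/\|g_N\|$ would converge to a non-zero singular map. Its kernel has measure zero, so $\nu$ would be supported on its image, which is impossible. We may therefore assume that $g_N\to g\in G$. Then $g$ preserves $\nu$, and hence its support $\overline U$.

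For $s\in S$, the unoriented line $gs$ is a limit of lines of $L$ and does not lie in $\overline U$. So it lies in $S\cup y^0$, and $g=\pm1$ by Proposition~\ref{prop:encode}(4). Reversing all orientations if necessary, assume that $g=1$.

The points of $S$ are isolated in $\overline U\cup S\cup y^0$, so $\pi_N$ eventually fixes them. Seven of them are in general position, so $g_N=1+O(\|v_N\|)=1+o(1/N)$. Thus $\pi_N(x)=x+o(1/N)$ uniformly on $F_N$, and $\pi_N$ eventually fixes $F_N$. Then $\pi_N(y^0)\in Y$, and Proposition~\ref{prop:encode}(1) shows that $\pi_N$ fixes each $y_j^0$ as well. This is a contradiction.
\end{proof}

\begin{againB}
For every non-empty finite simplicial complex $K$ there is a hyperbolic great circle link $L$ such that
\[
\glink(L)\simeq\rlink(L,S^3)\simeq\SO(3)^2\times K,\qquad \link(L,S^3)\simeq\SO(3)^2,
\]
and the inclusion into $\link(L,S^3)$ corresponds to the projection. Moreover, all links in $\glink(L)$ have isotopic images in $\R P^3$.
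\end{againB}
\begin{proof}
Take $L$ as above, with $N$ large. It is hyperbolic by Lemmas~\ref{lem:hyp} and~\ref{lem:indec}. A rotation, a dilation and a translation move the six lines of $I$ into $U$, up to orientation. So we may also assume that $F_N$ contains six lines which, suitably oriented, are rigidly isotopic to $I$.

We claim that $g(v,y)\in\Real(L)$ is isotopic to $L$ as a labelled oriented link exactly when $g\in G_0$. Suppose that $g\in G_0$. By \eqref{eq:real}, there is a path from $g(v,y)$ to $F_N\cup y'$ for some $y'\in Y$. Proposition~\ref{prop:encode}(3) joins this link to $L$. The whole isotopy is antipodally invariant, so it descends to $\R P^3$. Conversely, $\Omega_N$ is connected, so the six chosen lines of $g(v,y)$ are rigidly isotopic to $gI$. If $g(v,y)$ is isotopic to $L$, then Lemma~\ref{lem:six} gives $g\in G_0$.

Since $-1\notin G_0$ and $\Diff^+(S^3)$ is connected, no element of $\Sym(L)$ reverses every component while preserving the labels. By Lemma~\ref{lem:noaut}, every element of $\Sym(L)$ preserves each oriented component. This has two consequences.

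First, every link isotopic to $L$ inherits a well-defined labelling and orientation. Hence $\glink(L)\cong G_0\times X$, and the statement about $\R P^3$ follows. Together with Lemma~\ref{lem:thurston}, this shows that the maps
\begin{equation}\label{eq:equiv}
\SO(4)/\{\pm1\}\times Y\longrightarrow\glink(L)\longrightarrow\rlink(L,S^3),\qquad(g,y)\longmapsto g(F_N\cup y),
\end{equation}
are homotopy equivalences.

Second, Lemma~\ref{lem:hyp} shows that $\Sym(L)$ is generated by the antipodal map, so $\{\pm1\}\hookrightarrow\Diff^+(S^3,L)$ is a homotopy equivalence. So is $\SO(4)\hookrightarrow\Diff^+(S^3)$, by \cite{Hatcher83}. From the fibre sequence
\[
\Diff^+(S^3,L)\longrightarrow\Diff^+(S^3)\longrightarrow\link(L,S^3)
\]
we see that the orbit map $\SO(4)/\{\pm1\}\to\link(L,S^3)$ is a weak equivalence. It is a homotopy equivalence because embedding spaces have the homotopy type of CW complexes (see \cite[Section 3]{BB}).

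Contracting $Y$ inside $\mathcal C$ gives a homotopy in $\link(L,S^3)$ from \eqref{eq:equiv} to the map $(g,y)\mapsto gL$. So the inclusion corresponds to the projection. Finally, $\SO(4)/\{\pm1\}\cong\SO(3)^2$.
\end{proof}

\begin{rem}\label{rem:CP}
Crapo and Penne regard two diagrams of skew lines as equivalent if they differ by third Reidemeister moves and by moves pushing a crossing through infinity; see \cite[Section 2]{BG}. Take $K$ disconnected, and join two points in different components of $Y$ by a path in $\mathcal C$. Forgetting the height $h$ is a projection from a point of $\R P^3$, and under it all curves along the path project to straight lines. Choose a generic plane at infinity through that point. After a small perturbation of $F_N$ and of the path, the diagram changes only by the two moves above. The ends of the path are thus skew configurations with equivalent diagrams which are not rigidly isotopic.
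\end{rem}

\section{Round links in $\R^3$}\label{sec:R3}

We finish by transferring Theorem~\ref{B} to $\R^3$.

\begin{againA}
For every non-empty finite simplicial complex $K$ there are a hyperbolic link $L$ and a map $\kappa\colon\rlink(L)\to K$ such that $(\iota,\kappa)\colon\rlink(L)\to\link(L)\times K$ is a homotopy equivalence.
\end{againA}
\begin{proof}
Take $L$ from Theorem~\ref{B}. That theorem gives a map $\kappa\colon\rlink(L,S^3)\to K$ such that
\[
(\iota,\kappa)\colon\rlink(L,S^3)\longrightarrow\link(L,S^3)\times K
\]
is a homotopy equivalence. Let $\link^\bullet$ be the space of pairs consisting of a link in $\link(L,S^3)$ and a point of its complement, and let $\rlink^\bullet$ be the subspace where the link is round. By isotopy extension, $\link^\bullet\to\link(L,S^3)$ is a fibre bundle. The map $\rlink^\bullet\to\link^\bullet\times K$ is the pullback of $(\iota,\kappa)$ along a fibration, so it is a weak equivalence.

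Recording the marked point makes both $\rlink^\bullet$ and $\link^\bullet\times K$ into fibre bundles over $S^3$, trivialised by left multiplication in the unit quaternions. Our map lies over $S^3$, so it is a weak equivalence on the fibres over a point $\infty$.

Stereographic projection identifies the round circles missing $\infty$ with the Euclidean circles in $\R^3$. Two links in $\R^3$ are isotopic exactly when they are isotopic in $S^3$. Hence the map on fibres is $(\iota,\kappa)\colon\rlink(L)\to\link(L)\times K$. Both spaces have the homotopy type of CW complexes, so it is a homotopy equivalence.
\end{proof}

\end{document}
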